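\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mt}{\tilde{M}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{\sc A Convex Slice of the Penrose Kite Quasifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof that the symplectic quasifold
of the Penrose kite is not a global quotient.
\end{abstract}

\section*{Introduction}

No lattice contains normal vectors to all four edges of the Penrose
kite, so the kite lies outside the reach of Delzant's construction
of symplectic toric manifolds \cite{delzant}. Prato \cite{prato}
extended that construction to all simple convex polytopes. The
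resulting spaces, called {\em quasifolds}, are locally quotients of
manifolds by discrete groups whose actions need not be proper. Some
are {\em global quotients}, meaning that one manifold and one group
describe the whole space. This happens for the two Penrose rhombuses
\cite{rhombus}. Battaglia and Prato showed that it does not happen
for the quasifold $M$ of the kite \cite[Theorem~6.1]{kite}.

Here we prove their theorem by a simpler argument
(Theorem~\ref{main}). We add a piece of boundary to one chart of $M$
and obtain a {\em convex} set $K$ that maps to $M$. If $M$ were a
global quotient $\Mt/G$, this mapping would lift continuously to
$\Mt$, because $K$ is simply connected. The boundary of $K$ contains
an irrational line whose image in $M$ is a single point. The lift
would be constant on this line, and therefore on its closure. But
the image of the closure in $M$ is uncountable.

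The proof in \cite{kite} computes a change of charts on universal
covers and checks that it does not descend to the charts themselves.
It then shows, in six steps along two chains of open sets, that in a
global quotient it would have to descend. This takes three lemmas on
covering models, which rest in turn on the uniqueness and
equivariance of lifts from \cite{prato}. None of these results is
used here, and no change of charts or fundamental group is computed.
Apart from the construction of $M$, the only result that we quote is
that a covering space of a convex set has a section. We know of no
other proof in print; the recent article \cite[Example~4.7]{atq}
refers to the original one.

The obstruction itself is of a familiar kind. An orbifold is covered
by a manifold exactly when its local groups inject into its orbifold
fundamental group (Thurston \cite[Chapter~13]{thurston}; see Noohi
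\cite[Theorem~18.24]{noohi} for stacks). Harada and Krepski
\cite{hk} show that the quotient stack of a proper Lie group action
on a simply connected manifold is a discrete quotient exactly when
the identity component acts freely. Their theorem is the closest
general result and it suggested our approach, although it does not
apply to the kite, where the action is not proper. Patching local
lifts by monodromy is also classical: it is done for quotients of
Lie groups in \cite[Section~3]{hms}. Statements akin to our
Lemma~\ref{unique} are found in \cite{prato} and \cite{km}. What we
contribute is the choice of $K$ and the ending by density, which
together make a direct proof possible.

Section~\ref{sec:kite} describes $M$ and its charts,
Section~\ref{sec:slice} introduces the set $K$, and
Section~\ref{sec:main} contains the proof. The definitions
concerning quasifolds are collected in the Appendix.

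\section{The Kite and Its Quasifold}\label{sec:kite}

We recall the construction in \cite[Section~4]{kite}, where $M$ is
denoted by $M_0^+$. Put
$$\phi=\tfrac{1+\sqrt5}{2},\qquad c=\sin\tfrac{2\pi}{5},\qquad
e(s)=e^{2\pi i s},\qquad
Y_k=\left(\cos\tfrac{2k\pi}{5},\sin\tfrac{2k\pi}{5}\right).$$
The kite has inward unit normals $X_j=(-1)^jY_j$, $j=1,\ldots,4$,
and is defined by the inequalities
$\langle\mu,X_j\rangle\geq\lambda_j$, where $\lambda_1=\lambda_4=-c$
and $\lambda_2=\lambda_3=0$. The quasilattice is the $\Z$--span of
the normals. The linear relations among them are spanned by
$$X_1+\tfrac1\phi X_2+X_3=0,\qquad X_2+\tfrac1\phi X_3+X_4=0.$$
The generalized Delzant construction therefore gives $M=Z/N$, where
$Z\subset\C^4$ is defined by
\begin{equation}\label{level}
|z_1|^2+\tfrac1\phi|z_2|^2+|z_3|^2=c,\qquad
|z_2|^2+\tfrac1\phi|z_3|^2+|z_4|^2=c,
\end{equation}
and $N\subset T^4$ is the group of the elements
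$$n(s,t)=\left(e(s),\,e(\tfrac s\phi+t),\,e(s+\tfrac t\phi),\,e(t)\right),
\qquad s,t\in\R,$$
acting by coordinatewise multiplication. Let $p\colon Z\to M$ be the
projection.

The atlas of $M$ has one chart for each vertex $ij\in\{12,23,34,14\}$
of the kite. If $k,l$ are the two remaining indices, put
$$S_{ij}=\{z\in Z\mid z_k>0,\ z_l>0\},\qquad
\Gamma_{ij}=\{n\in N\mid n_k=n_l=1\}.$$
The coordinates $(z_i,z_j)$ identify the slice $S_{ij}$ with an open
subset of $\C^2$, and the chart is the restriction of $p$ to
$S_{ij}$. Its fibers are the orbits of $\Gamma_{ij}$. This group is
countable, because any two of the linear forms $s$, $s/\phi+t$,
$s+t/\phi$, $t$ are independent. We will only use $S_{12}$ and
$S_{23}$.

\section{A Convex Slice}\label{sec:slice}

We enlarge $S_{23}$ by allowing the first coordinate to vanish:
$$K=\{z\in Z\mid z_1\geq0,\ z_4>0\}.$$
By (\ref{level}), the coordinates $(z_2,z_3)$ map $K$
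homeomorphically onto
$$\left\{(z_2,z_3)\in\C^2\;\middle|\;
\tfrac1\phi|z_2|^2+|z_3|^2\leq c,\quad
|z_2|^2+\tfrac1\phi|z_3|^2<c\right\}.$$
We identify $K$ with this set. It is the intersection of two solid
ellipsoids, so it is convex, and its interior $S_{23}$ is dense in it.

\begin{remark}[Generic points]\label{generic}
Let $B$ be a nonempty convex subset of $K$ that is open in $K$, and
put $B^*=\{z\in B\mid z_1z_2z_3\neq0\}$. This set is obtained from
the open convex subset $B\cap S_{23}$ of $\C^2$ by removing two
complex lines. Hence $B^*$ is connected and dense in $B$.
\end{remark}

\section{The Quasifold $M$ Is Not a Global Quotient}\label{sec:main}

\begin{thm}[Battaglia--Prato]\label{main}
The quasifold $M$ is not diffeomorphic to a global quotient.
\end{thm}

Assume, for a contradiction, that $f\colon\Mt/G\to M$ is a
diffeomorphism from a global quotient, and let $q\colon\Mt\to M$ be
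the projection followed by $f$. The mapping $q$ is onto and its
fibers are the $G$--orbits. A {\em lift} on an open subset $B$ of
$K$ is a continuous mapping $F\colon B\to\Mt$ with $q\circ F=p$. If
$F$ is a lift, so is $gF$ for every $g\in G$.

We need three lemmas, the first of which only spells out the
definitions in the Appendix. We will also use the fact that a
continuous mapping from a connected space to $\C^k$ with countable
image is constant.

\begin{lemma}[Local comparison]\label{local}
Let $u\in S_{ij}$ and $y\in\Mt$ satisfy $p(u)=q(y)$. Then there is a
diffeomorphism $h$ from a neighborhood of $u$ in $S_{ij}$ onto a
neighborhood of $y$ such that $h(u)=y$ and $q\circ h=p$.
\end{lemma}

\begin{proof}
Put $m=p(u)$. For charts $a,b$ around $m$, write $a\sim b$ if every
point of $a^{-1}(m)$ can be sent to every point of $b^{-1}(m)$ by a
diffeomorphism $h$ between neighborhoods, with $b\circ h=a$. This
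relation is transitive. It holds when $a$ and $b$ are compatible at
$m$. Indeed, covering projections are local diffeomorphisms, so
Definition~\ref{compatible} gives such an $h$ for one pair of
points, and the groups of the two charts act transitively on the two
fibers. Taking $a$ and $b$ as in Definition~\ref{diffeo}, we get
$p|_{S_{ij}}\sim a\sim f\circ b\sim q$.
\end{proof}

\begin{lemma}[Existence of local lifts]\label{exist}
Every $z\in K$ has a neighborhood in $K$ on which there is a lift.
\end{lemma}

\begin{proof}
If $z_1>0$, then $z$ lies in the open subset $S_{23}$ of $K$, and
Lemma~\ref{local} gives a lift. If $z_1=0$, then $z_3\neq0$, since
otherwise (\ref{level}) would give both $|z_2|^2=\phi c$ and
$|z_2|^2\leq c$. For $w\in K$ near $z$ we can thus write
$w_3=|w_3|\,e(\theta(w))$ with $\theta$ continuous. The continuous
mapping $r(w)=n(-\theta(w),0)\,w$ takes values in $S_{12}$ and
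satisfies $p\circ r=p$. If $h$ is given by Lemma~\ref{local} at
$u=r(z)$, then $h\circ r$ is a lift near $z$.
\end{proof}

\begin{lemma}[Uniqueness up to $G$]\label{unique}
Let $F,F'$ be lifts on a set $B$ as in Remark~\ref{generic}. If they
agree at one point of $B^*$, then $F'=F$. In any case, $F'=gF$ for
some $g\in G$.
\end{lemma}

\begin{proof}
Suppose that $F(z)=F'(z)=y$ with $z\in B^*\subset S_{23}$, and take
$h$ from Lemma~\ref{local} with $h(z)=y$. For $w$ in a small ball
around $z$, the points $h^{-1}(F(w))$ and $w$ of $S_{23}$ have the
same image in $M$. Hence
$$h^{-1}(F(w))=\gamma(w)\,w,\qquad \gamma(w)\in\Gamma_{23}.$$
No coordinate of $w$ vanishes, so $\gamma$ is continuous and
$\gamma(z)=1$. As $\Gamma_{23}$ is countable, $\gamma$ is constant.
Thus $F=h$ near $z$, and likewise $F'=h$ near $z$.

The subset of $B^*$ where $F=F'$ is therefore open, and it is closed
in $B^*$ because $\Mt$ is Hausdorff. Since $B^*$ is connected and
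dense in $B$, the first assertion follows. For the second, choose
$g$ so that $F'$ and $gF$ agree at one point of $B^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]\mbox{}

\smallskip
\noindent\underline{Step 1}: {\em There is a lift on all of $K$.}
By Lemma~\ref{exist}, $K$ is covered by convex, relatively open sets
$B$, each carrying a lift $F_B$. By Lemma~\ref{unique}, applied on a
small convex neighborhood, every germ of a lift at a point of $B$ is
the germ of some $gF_B$. By the same lemma, two of the mappings
$gF_B$ that share a germ are equal, since $B^*$ is dense in $B$. So
the space of germs of lifts, with its usual topology, is a covering
space of $K$: its sheets over $B$ are the distinct mappings $gF_B$.
As $K$ is convex, this covering has a continuous section
\cite[Proposition~1.33]{hatcher}, which is a lift $F\colon K\to\Mt$.

\smallskip
\noindent\underline{Step 2}: {\em There is no such lift.} Fix a point
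$z=(0,z_2,z_3,z_4)\in Z$ with $z_2,z_3,z_4>0$; by (\ref{level}), any
sufficiently small $z_2>0$ determines one. Note that $z\in S_{12}$.
The curve
$$\ell(s)=n(s,0)\,z=\left(0,\,e(\tfrac s\phi)z_2,\,e(s)z_3,\,z_4\right),
\qquad s\in\R,$$
lies in $K$ and in a single $N$--orbit, so $F\circ\ell$ takes values
in the fiber $q^{-1}(p(z))$. By Lemma~\ref{local}, near each of its
points this fiber is homeomorphic to a subset of the countable set
$\Gamma_{12}\,z$. Hence $F\circ\ell$ is locally constant, and
therefore constant.

Since $1/\phi$ is irrational, the points $\ell(k)$, $k\in\Z$, are
dense in the circle
$$C=\left\{(0,\,e(t)z_2,\,z_3,\,z_4)\mid t\in\R\right\}\subset K\cap S_{12}.$$
By continuity $F$ is constant on $C$, and then so is $p=q\circ F$.
This is impossible, because $C$ is uncountable and the fibers of $p$
on $S_{12}$ are countable.
\end{proof}

\begin{remark}
The proof makes no assumption on the cardinality of $G$ or on its
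fixed points, and it only uses that the mappings $h$ of
Lemma~\ref{local} are homeomorphisms. The shape of the kite enters
in Step~2, through the irrational slope of $\ell$. For a rhombus,
opposite unit normals add up to zero, so the corresponding curve is
periodic and no contradiction arises.
\end{remark}

\appendix
\section{Appendix}

The following are the definitions of \cite[Appendix]{kite}, phrased
in terms of the mapping that a chart defines from its manifold to
the quasifold. Manifolds are Hausdorff, as usual.

\begin{defn}[Model and chart]
A {\em model} is a connected manifold $\tilde U$ with a smooth action
of a discrete group $\Gamma$ that is free outside a closed set of
codimension at least $2$. A {\em chart} of a topological space $M$ is
a mapping $a\colon\tilde U\to M$ that induces a homeomorphism of
$\tilde U/\Gamma$ onto an open subset of $M$.
\end{defn}

Let $W$ be a connected open subset of the image of $a$. The group
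$\Gamma$ permutes the components of $a^{-1}(W)$ transitively, and
each of them is mapped onto $W$. We denote by $W_a^\sharp$ the
universal cover of one component, and by
$a^\sharp\colon W_a^\sharp\to W$ the covering projection followed by
$a$.

\begin{defn}[Compatibility]\label{compatible}
Two charts $a,b$ are {\em compatible at} a point $m$ of both images
if, for some connected open neighborhood $W$ of $m$ contained in both
images, there is a diffeomorphism
$\psi\colon W_a^\sharp\to W_b^\sharp$ with
$b^\sharp\circ\psi=a^\sharp$. They are {\em compatible} if this holds
at every such $m$.
\end{defn}

\begin{defn}[Quasifold and global quotient]
An {\em atlas} is a family of pairwise compatible charts whose images
cover the space. A {\em quasifold} is a space with a maximal atlas.
A {\em global quotient} is the orbit space $\Mt/G$ of a model, with
the maximal atlas that contains the projection $\Mt\to\Mt/G$.
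\end{defn}

\begin{defn}[Diffeomorphism]\label{diffeo}
A homeomorphism $f\colon M'\to M$ of quasifolds is a {\em
diffeomorphism} if, for every $m\in M$, there are a chart $a$ in the
atlas of $M$ and a chart $b$ in the atlas of $M'$ such that $a$ and
$f\circ b$ are compatible at $m$.
\end{defn}

\end{document}
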